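\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate, url}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\gauss}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Ree}{Ree}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title[A short proof of the EKR-module property]{A short proof that $2$-transitive groups have the EKR-module property}
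\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof that a maximum intersecting set in a $2$-transitive group $G$ of degree $n$ has size $|G|/n$, and that its characteristic vector is in the span of those of the cosets of point stabilizers. These results are due to Meagher, Spiga and Tiep, and to Meagher and Sin. We still use the classification of the $2$-transitive groups, but the spectral analysis of their derangement graphs is replaced by one relation among characters for each family.
\end{abstract}

\subjclass[2020]{Primary 05D05; Secondary 20B20, 20C33}

\keywords{Erd\H{o}s-Ko-Rado theorem, 2-transitive groups, ratio bound, Deligne-Lusztig characters}


\maketitle

\section{Introduction}

The Erd\H{o}s-Ko-Rado (EKR) Theorem~\cite{EKR} says that, for $n>2k$, a largest family of pairwise intersecting $k$-subsets of an $n$-set consists of all the $k$-subsets through one point. It has analogues for subspaces, matchings and many other structures; see~\cite{GM}. Our subject is the analogue for permutation groups.

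Let $G\leq\Sym(n)$ be transitive. A subset $S$ of $G$ is {\it intersecting} if $st^{-1}$ has a fixed point for all $s,t\in S$, and it is {\it maximum} if $G$ has no larger intersecting subset. The {\it canonical} examples are the sets
\[
S_{i,j}=\{g\in G \mid i^g=j\},
\]
which have size $|G|/n$. When these are maximum, $G$ is said to have the {\it EKR property}. We write $v_S$ for the characteristic vector of $S$, regarded as a function on $G$, and $v_{i,j}$ for that of $S_{i,j}$.

There can be maximum intersecting sets that are not canonical, such as the stabilizer of a line in $\PSL_3(q)$ acting on points. The following notion, introduced by Meagher~\cite{Me}, allows for them.

\begin{defn}
The group $G$ has the {\it EKR-module property} if the span of the vectors $v_{i,j}$ contains $v_S$ for every maximum intersecting set $S$.
\end{defn}

We give a new proof of the following theorem.

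\begin{theorem}\label{thm:main}
Every finite $2$-transitive group has the EKR property and the EKR-module property.
\end{theorem}

The first assertion is the theorem of Meagher, Spiga and Tiep~\cite{MST}, who conjectured the second. The second is the main result of Meagher and Sin~\cite{MS}; a gap in one of their reductions was recently repaired by Pantangi~\cite{Pa}. For almost simple groups, the arguments of~\cite{MS, Pa} rest on~\cite{MST} and~\cite{Me}. In those papers the eigenvalues of the derangement graphs, sometimes weighted, are computed or estimated family by family, using generic character tables, Weil representations and computer calculations.

The proof given here uses no earlier result about intersecting sets, and it obtains both assertions together. The saving comes from reversing the usual order of work. Rather than weighting the derangements and then computing eigenvalues, we start from a short combination of irreducible characters that visibly vanishes on a point stabilizer. Its coefficients, divided by the degrees, are already the eigenvalues of a weighting, so there is no character sum to evaluate. For groups of Lie type the combination is built from differences $R_T(1)-R_T(\theta)$ of Deligne-Lusztig characters, in the spirit of the Brauer-Suzuki theory of exceptional characters. For the other groups it comes from one or two columns of the character table.

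Apart from textbook character theory, we quote the list of the $2$-transitive groups, standard facts on maximal tori and Deligne-Lusztig characters, the smallest character degrees of $\Alt(n)$, and some columns of the Atlas~\cite{Atlas}. No computer calculation is needed. For two groups, $\PSL_3(2)$ and $\PSU_3(3)$, no weighting of the conjugacy classes isolates the required module (Remark~\ref{rem:tie}), and we finish with a congruence modulo $7$.

\section{Background}

From now on $G$ is $2$-transitive of degree $n$. Its permutation character is $1+\psi$ with $\psi$ irreducible, and $\psi(g)<0$ exactly when $g$ is a {\it derangement}, that is, has no fixed point. Sums over $\phi$ run over the irreducible characters of $G$, and $\pi_\phi$ is a unitary representation affording $\phi$. For $S\subseteq G$ put $\phi(S)=\sum_{s\in S}\phi(s)$ and $\pi_\phi(S)=\sum_{s\in S}\pi_\phi(s)$. The number
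\[
b_\phi=\sum_{s,t\in S}\phi(st^{-1})=\tr\bigl(\pi_\phi(S)\pi_\phi(S)^*\bigr)
\]
is nonnegative, and is zero only if $\pi_\phi(S)=0$. Note that $b_1=|S|^2$. Evaluating the regular character on $Sg^{-1}$, and then summing over $g\in S$, gives
\begin{equation}\label{eq:reg}
|G|\,v_S(g)=\sum_\phi \phi(1)\phi(Sg^{-1}),\qquad |G||S|=\sum_\phi\phi(1)b_\phi .
\end{equation}

\begin{lemma}\label{lem:test}
\begin{enumerate}[(a)]
\item If $b_\phi=0$ for all $\phi\neq 1,\psi$, then $v_S$ is in the span of the $v_{i,j}$.
\item If $G$ has the EKR property, and $\psi(S)\geq|S|$ for every maximum intersecting set $S$ containing $1$, then $G$ has the EKR-module property.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), only $1$ and $\psi$ contribute to the first sum in~\eqref{eq:reg}, and we have $1=\sum_j v_{1,j}(g)$ and $1+\psi(sg^{-1})=\sum_i v_{i,i^s}(g)$.

For (b), let $S$ be any maximum intersecting set. Then so is each translate $St^{-1}$, and $b_\psi=\sum_{t\in S}\psi(St^{-1})\geq|S|^2$. Hence $b_1+(n-1)b_\psi\geq n|S|^2=|G||S|$. By~\eqref{eq:reg} all the other $b_\phi$ vanish, and (a) applies.
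\end{proof}

By a {\it certificate} for $G$ we mean a class function $\Theta=\sum_\phi c_\phi\phi$, with real coefficients and $c_1=1$, that vanishes on every element with a fixed point. Since $\Theta\cdot(1+\psi)=0$, we always have $c_\psi=-1$. Put
\[
\mu_\phi=\phi(1)+(n-1)c_\phi ,
\]
so that $\mu_1=n$ and $\mu_\psi=0$. We call $\Theta$ {\it strict} if $\mu_\phi>0$ for all $\phi\neq\psi$. The following condition is clearly sufficient for this.
\begin{itemize}
\item[$(*)$] Every $c_\phi$ is at least $-1$, and only one character of degree less than $n$ (necessarily $\psi$) has a negative coefficient.
\end{itemize}

The next lemma is the weighted ratio bound of Delsarte and Hoffman (see \cite[Section 2.4]{GM} and~\cite{LP, MST}), written in terms of the $c_\phi$.

\begin{lemma}\label{lem:cert}
Suppose $G$ has a certificate with all $\mu_\phi\geq0$. Then $G$ has the EKR property, and $\pi_\phi(S)=0$ whenever $S$ is a maximum intersecting set, $\phi\neq1$ and $\mu_\phi>0$. In particular, Theorem~\ref{thm:main} holds for any group with a strict certificate.
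\end{lemma}
\begin{proof}
If $S$ is intersecting, then $\sum_\phi c_\phi b_\phi=\sum_{s,t\in S}\Theta(st^{-1})=0$. Adding $n-1$ times this to the second equation in~\eqref{eq:reg} gives
\[
|S|\bigl(|G|-n|S|\bigr)=\sum_{\phi\neq1}\mu_\phi b_\phi .
\]
The terms on the right are nonnegative. So $|S|\leq|G|/n$, and they all vanish in the case of equality. The last statement follows from Lemma~\ref{lem:test}(a).
\end{proof}

By a theorem of Burnside~\cite[Theorem 4.1B]{DM}, either $G$ has a regular normal subgroup or it is almost simple. Section~\ref{sec:regular} treats the first case. Section~\ref{sec:simple} treats the second, apart from two groups that are left to Section~\ref{sec:small}.

\section{Groups with a regular normal subgroup}
\label{sec:regular}

The transversal argument below is from~\cite[Section 3]{MS}. That one need only look at sets containing the identity was observed by Li and Pantangi~\cite{LP}.

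\begin{proposition}\label{prop:regular}
Theorem~\ref{thm:main} holds if $G$ has a regular normal subgroup $N$.
\end{proposition}
\begin{proof}
An intersecting set meets each coset of $N$ at most once, so $G$ has the EKR property. Let $S$ be a maximum intersecting set containing $1$, and let $H$ be a point stabilizer. Both are transversals of $N$. Each $s\in S$ fixes a point, so some $N$-conjugate of $s$ lies in $H$, and this conjugate is the unique element of $H\cap Ns$. Thus $\psi(S)=\psi(H)$. As $H$ has two orbits, $\psi(H)=|H|=|S|$, and Lemma~\ref{lem:test}(b) applies.
\end{proof}

\section{Groups of almost simple type}
\label{sec:simple}

We first pass to a normal subgroup. This reduction is~\cite[Theorem 3]{Pa}, for which we give a direct proof; the way we find a derangement is adapted from \cite[Lemma 4.2]{MS}.

\begin{lemma}\label{lem:lift}
If Theorem~\ref{thm:main} holds for a $2$-transitive normal subgroup $K$ of $G$, then it holds for $G$.
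\end{lemma}
\begin{proof}
An intersecting set has at most $|K|/n$ elements in each coset of $K$, so $G$ has the EKR property. Let $S$ be a maximum intersecting set containing $1$, let $C$ be a coset of $K$, and write $\pi=\pi_\psi$. Since $\pi$ is irreducible and nontrivial on $K$, the Schur orthogonality relations give
\begin{equation}\label{eq:schur}
\sum_{g\in C}\pi(g)=0,\qquad \sum_{g\in C}\psi(g)\pi(g)=\frac{|K|}{n-1}\,I .
\end{equation}
The set $S\cap C$ is a translate of a maximum intersecting set of $K$. So on $C$ the function $v_S$ has mean $1/n$ and is linear in the entries of the permutation matrix. That is, for some matrix $M$,
\[
v_S(g)=\frac1n+\tr\bigl(M\pi(g)\bigr)\qquad(g\in C).
\]

By~\eqref{eq:schur}, the values of $\psi$ on $C$ have sum zero and are not all zero, so $C$ contains a derangement $d$. The $K$-conjugates of $d$ lie in $C$, and none is in $S$ because $1\in S$. By Schur's Lemma the mean of $\pi$ over these conjugates is $-I/(n-1)$. Averaging $v_S$ over them therefore gives $\tr M=(n-1)/n$. Now~\eqref{eq:schur} yields
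\[
\psi(S\cap C)=\sum_{g\in C}\psi(g)v_S(g)=\frac{|K|}{n-1}\tr M=\frac{|K|}{n}.
\]
Summing over $C$ we get $\psi(S)=|S|$, and Lemma~\ref{lem:test}(b) applies.
\end{proof}

By the classification of the $2$-transitive groups~\cite[Table 7.4]{Cam}, an almost simple one has a $2$-transitive normal subgroup that is permutation isomorphic to one of the following:
\begin{enumerate}[(i)]
\item $\Alt(n)$ with $n\geq7$, or a group in Table~\ref{tab:sporadic};
\item $\PSL_m(q)$ on projective points, with $m\geq2$ and $(m,q)\neq(2,2),(2,3)$;
\item $\Sp_{2m}(2)$ on the quadratic forms of one type, with $m\geq3$;
\item $\Sz(q)$ with $q\geq8$, $\Ree(q)$ with $q\geq27$, or $\PSU_3(q)$ with $q\geq3$, on the cosets of a Borel subgroup.
\end{enumerate}
Here $\Alt(5)$ on five points appears as $\PSL_2(4)$. We will exhibit a strict certificate for each of these groups other than $\PSL_3(2)$ and $\PSU_3(3)$.

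If $x$ is a derangement, then by column orthogonality
\[
\Theta_x=\sum_\phi\bigl(\re\phi(x)\bigr)\phi
\]
vanishes outside the classes of $x$ and $x^{-1}$. So $\Theta_x$ is a certificate, as is any weighted average of such functions. The use of long cycles in the next proof is familiar from~\cite{EFP}, and the class chosen for $HS$ is the one used in~\cite{MST}.

\begin{table}[ht]
\small
\begin{tabular}{ccccc}\hline
Group & $n$ & Class of $x$ & Degrees $\phi(1)<n$, $\phi\neq1,\psi$ & Coefficients $c_\phi$\\ \hline
$\Alt(6)$ & 6 & cycle type $(3,3)$ & $5$ & $2$\\
$\PSL_2(11)$ & 11 & 6A & $5,5,10$ & $1,1,1$\\
$M_{11}$ & 11 & 6A & $10,10$ & $1,1$\\
$M_{11}$ & 12 & 4A & $10,10,10$ & $2,0,0$\\
$M_{12}$ & 12 & cycle type $(8,4)$ & $11$ & $1$\\
$\Alt(7)$ & 15 & 3A and 5A & $6,10,10,14$ & $2,\frac12,\frac12,\frac12$\\
$M_{22}$ & 22 & 11A & none & \\
$M_{23}$ & 23 & 23A & none & \\
$M_{24}$ & 24 & 21A & none & \\
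$\PSL_2(8){:}3$ & 28 & order 7 & $1,1,7,7,7,8,8,8,21$ & $1,1,0,0,0,1,1,1,0$\\
$HS$ & 176 & 11A & $22,77,154,154,154$ & all $0$\\
$Co_3$ & 276 & 23A & $23,253,253$ & all $0$\\ \hline
\end{tabular}
\smallskip
\caption{Certificates $\Theta_x$ read from~\cite{Atlas}. For $\Alt(7)$ we take the mean of the two certificates indicated.}
\label{tab:sporadic}
\end{table}

\begin{proposition}\label{prop:alt}
Each group in {\rm (i)} has a strict certificate.
\end{proposition}
\begin{proof}
The classes in Table~\ref{tab:sporadic} consist of derangements. The corresponding columns of~\cite{Atlas} show that each certificate has all its coefficients at least $-1$, and the table lists those of the characters of degree less than $n$. So $(*)$ holds.

In $\Alt(n)$ with $n\geq7$, let $x$ have cycle type $(n)$ if $n$ is odd and $(n-2,2)$ if $n$ is even. A partition of $n$ has at most one rim hook of a given length greater than $n/2$. So, by the Murnaghan-Nakayama rule, $\chi(x)\in\{0,\pm1\}$ for every irreducible character $\chi$ of $\Sym(n)$. Let $\Theta$ be the mean of $\Theta_y$ over the $\Sym(n)$-conjugates $y$ of $x$. Then $c_\phi$ is $\chi(x)$ or $\chi(x)/2$, where $\chi$ lies over $\phi$. The only irreducible characters of $\Alt(n)$ of degree less than $n$ are $1$ and $\psi$ (by~\cite{Ra}, and~\cite{Atlas} for $n=7,8$), so $(*)$ holds again.
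\end{proof}

The remaining groups are of Lie type. Let $L$ be one of $\SL_m(q)$, $\Sp_{2m}(2)$, $\Sz(q)$, $\Ree(q)$ and $\GU_3(q)$, acting on the $n$ points as above, with centre $Z$ and defining characteristic $p$. For a maximal torus $T$ with Weyl group $W_T$, and a linear character $\theta$ of $T$, let $R_T(\theta)$ be the Deligne-Lusztig virtual character~\cite{DL}. We extend $R_T$ linearly to all functions on $T$. Every $\theta$ that we use is trivial on $Z$, so that $R_T(\theta)$ is a virtual character of $L/Z$. We need the following facts from~\cite[Chapter 7]{Car}.
\begin{enumerate}
\item[(D1)] The value $R_T(f)(g)$ is a linear combination of the values of $f$ on those elements of $T$ that are conjugate to the semisimple part of $g$.
\item[(D2)] If $\theta$ is in {\it general position}, meaning that its stabilizer in $W_T$ is trivial, then $R_T(\theta)=\pm\sigma$, where $\sigma$ is an irreducible character of degree $[L:T]_{p'}$. If $\theta\neq1$, then $\sigma$ is not a constituent of $R_T(1)$. The sign is $(-1)^r$, where $r$ is the difference of the relative ranks of $L$ and $T$.
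\item[(D3)] We have $1=\sum_T R_T(1)/|W_T|$, summed over the classes of maximal tori. For a maximally split torus $T_0$, the character $R_{T_0}(1)$ is the permutation character on the cosets of a Borel subgroup.
\end{enumerate}

\begin{lemma}\label{lem:support}
If $f$ vanishes on the elements of $T$ that fix a point, then $R_T(f)$ vanishes on the elements of $L$ that fix a point.
\end{lemma}
\begin{proof}
If $g$ fixes a point, then so does its semisimple part, which is a power of $g$. Now apply (D1).
\end{proof}

\begin{proposition}\label{prop:linear}
Each group in {\rm (ii)}, other than $\PSL_3(2)$, has a strict certificate.
\end{proposition}
\begin{proof}
In $L=\SL_m(q)$ let $T$ be the group of elements of norm $1$ in $\F_{q^m}$, acting by multiplication. It is cyclic of order $n=(q^m-1)/(q-1)$, and only the elements of $Z$ in it fix a point. Let $\theta$ be a character of $T$ with kernel $Z$.

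The group $W_T$ has order $m$ and is generated by $t\mapsto t^q$. So $\theta$ is in general position unless $n/|Z|$ divides $q^j-1$ for a proper divisor $j$ of $m$. For $m\geq3$ this is impossible, since $n/|Z|>q^{m-2}\geq q^j$. For $m=2$ it would force $(q+1)/|Z|\leq2$, whereas $q\geq4$.

The torus $T$ corresponds to an $m$-cycle, so $R_T(1)$ is the alternating sum of the unipotent characters $\chi_k$ labelled by the hooks $(m-k,1^k)$; see~\cite[Section 15.4]{DiMi}, and~\cite[Section 13.8]{Car} for their degrees. By (D2) and Lemma~\ref{lem:support} we obtain the certificate
\[
R_T(1-\theta)=\sum_{k=0}^{m-1}(-1)^k\chi_k+(-1)^m\sigma,
\]
in which, with the usual notation for Gaussian coefficients,
\[
\chi_k(1)=q^{k(k+1)/2}\gauss{m-1}{k}{q},\qquad \sigma(1)=\prod_{i=1}^{m-1}(q^i-1).
\]
Here $\chi_k(1)>\chi_1(1)=n-1$ for $k\geq2$. If $m$ is odd, then
\[
\frac{\sigma(1)}{n-1}=\frac{q-1}{q}\prod_{i=1}^{m-2}(q^i-1),
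\]
which exceeds $1$ unless $(m,q)=(3,2)$. So $(*)$ holds.
\end{proof}

\begin{proposition}\label{prop:symplectic}
Each group in {\rm (iii)} has a strict certificate.
\end{proposition}
\begin{proof}
Here $L=\Sp_{2m}(2)$ acts on the $n=2^{m-1}(2^m+\varepsilon)$ quadratic forms of type $\varepsilon=\pm1$ that polarize to the symplectic form. Let $T\leq\SL_2(2^m)\leq L$ be the cyclic maximal torus of order $2^m+\varepsilon$. It preserves a form of type $-\varepsilon$. A nonidentity element of $T$ does not have $1$ as an eigenvalue. As the difference of two of our forms is a linear functional, such an element preserves no second form, and so is a derangement. The group $W_T$ has order $2m$ and induces the maps $t\mapsto t^{\pm2^i}$ with $0\leq i<m$, which are distinct since $m\geq3$. Hence a faithful character $\theta$ of $T$ is in general position, and $R_T(1-\theta)$ is a certificate.

We read its coefficients from Lusztig's description of the unipotent characters (\cite[Theorem 4.23]{Lu} and~\cite[Section 13.8]{Car}). For $1\leq k\leq m-1$ there is a family of four unipotent characters $\chi_k^{\alpha,\beta}$, with $\alpha,\beta=\pm1$, whose symbols contain $1,\dots,k-1$ twice and $0,k,m$ once. Our labelling has $\alpha=-1$ when $k$ is in the row of $0$, and $\beta=-1$ when $k$ is in the row of $m$. The degrees are
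\[
\chi_k^{\alpha,\beta}(1)=2^{k^2-1}\gauss{m}{k}{4}\frac{(2^k+\alpha)(2^{m-k}+\beta)}{2^m+\alpha\beta}.
\]
Put $D_k^{\pm}=\chi_k^{1,\pm1}-\chi_k^{-1,\mp1}$ and $\lambda_k=(m-k,1^k)$. The torus $T$ corresponds to a signed $m$-cycle of sign $-\varepsilon$. The only irreducible characters of the Weyl group that are nonzero on this element are $(\lambda_k,\emptyset)$ for $0\leq k<m$ and $(\emptyset,\lambda_{k-1})$ for $0<k\leq m$, with values $(-1)^k$ and $(-1)^k\varepsilon$. For $0<k<m$ their almost characters are $\frac12(D_k^++D_k^-)$ and $\frac12(D_k^+-D_k^-)$. The cases $k=0$ and $k=m$ give the trivial character and the Steinberg character $\St$. Therefore
\[
R_T(1-\theta)=1+\sum_{k=1}^{m-1}(-1)^k\bigl(\chi_k^{1,\varepsilon}-\chi_k^{-1,-\varepsilon}\bigr)\pm\St\pm\sigma .
\]

The degrees $\St(1)=2^{m^2}$ and $\sigma(1)=(2^m-\varepsilon)\prod_{i=1}^{m-1}(4^i-1)$ exceed $n$. For $2\leq k\leq m-1$ we have
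\[
\chi_k^{\alpha,\beta}(1)\geq 8\cdot\frac{4^m-1}{3}\cdot\frac{2^{m-1}-1}{2^m+1}
=\frac83(2^m-1)(2^{m-1}-1)>n .
\]
Only one of the two terms with $k=1$ is negative, so $(*)$ holds.
\end{proof}

In rank one we do not even need to decompose $R_T(1)$.

\begin{proposition}\label{prop:rankone}
Each group in {\rm (iv)}, other than $\PSU_3(3)$, has a strict certificate.
\end{proposition}
\begin{proof}
Let $L$ be $\Sz(q)$, $\Ree(q)$ or $\GU_3(q)$. Then $|W_{T_0}|=2$ and $R_{T_0}(1)=1+\psi$, so (D3) becomes $\sum_{T\neq T_0}\frac{2}{|W_T|}R_T(1)=1-\psi$. For each class $T\neq T_0$ we will choose a function $f_T$ vanishing on the elements of $T$ that fix a point. By Lemma~\ref{lem:support},
\begin{equation}\label{eq:rankone}
\Theta=\sum_{T\neq T_0}\frac{2}{|W_T|}R_T(f_T)=1-\psi+\sum_{T\neq T_0}\frac{2}{|W_T|}R_T(f_T-1)
\end{equation}
then vanishes on all elements that fix a point. For these tori the sign in (D2) is $-1$. So $-R_T(\theta)$ is a nonlinear irreducible character when $\theta$ is in general position.

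In $\Sz(q)$ the tori $T\neq T_0$ have orders $q\pm\sqrt{2q}+1$, and in $\Ree(q)$ they have orders $q\pm\sqrt{3q}+1$ and $q+1$. In each case $|T|$ divides $n$, and the odd part of $T$ is a cyclic group on which $W_T$ acts faithfully~\cite{Su, Wa}. So a character $\theta$ whose kernel is the Sylow $2$-subgroup of $T$ is in general position. A point stabilizer has order $(n-1)(q-1)$, whose greatest common divisor with $n$ is at most $2$. We may therefore take $f_T=1-\theta$. Then $\Theta$ is a certificate in which only $\psi$ has a negative coefficient.

Now let $L=\GU_3(q)$ with $q\geq4$, so that $n=q^3+1$. There are two classes of tori $T\neq T_0$. The first is cyclic of order $q^3+1$ with $|W_T|=3$, and its nonscalar elements have no eigenvector. We take $f_T=1-\theta$, where $\theta$ has kernel $Z$. This character is in general position because its order $q^2-q+1$ does not divide $q^2-1$.

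The second consists of the matrices $\operatorname{diag}(a,b,c)$, relative to an orthonormal basis, with $a^{q+1}=b^{q+1}=c^{q+1}=1$, and $W_T=\Sym(3)$ permutes the entries. Such a matrix has no isotropic eigenvector if $a,b,c$ are distinct, so we take
\[
f_T=\Bigl(1-\frac ab\Bigr)\Bigl(1-\frac bc\Bigr)\Bigl(1-\frac ac\Bigr)
=1-\frac ab-\frac bc-\frac{a^2}{c^2}+\frac{a^2}{bc}+\frac{ab}{c^2}.
\]
Each monomial with a minus sign has its three exponents distinct modulo $q+1$, so is in general position. In each of the last two monomials exactly two exponents agree modulo $q+1$. For such a character $\theta$ one has $R_T(\theta)=\zeta-\zeta'$, where $\zeta$ and $\zeta'$ are irreducible of degrees $q^2-q+1$ and $q(q^2-q+1)$, and remain irreducible on $\SU_3(q)$; see~\cite{En, SF}. Thus~\eqref{eq:rankone} reads
\[
\Theta=1-\psi-\tfrac13(\zeta_1'+\zeta_2')+\Phi,
\]
with $\Phi$ a nonnegative combination of nonlinear irreducible characters. As $L/\SU_3(q)$ is abelian, these have no trivial constituent on $\SU_3(q)$. So $\Theta$ restricts to a certificate for $\PSU_3(q)$. It is strict, even if $\zeta_1'$ and $\zeta_2'$ have the same restriction, because $q(q^2-q+1)>\frac23q^3$.
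\end{proof}

\section{The groups $\PSL_3(2)$ and $\PSU_3(3)$}
\label{sec:small}

These groups have degrees $7$ and $28$, and point stabilizers of orders $24$ and $216$. Table~\ref{tab:small} shows the parts of their character tables~\cite{Atlas} that we use. The idea of supplementing the ratio bound by a congruence from a modular representation appears, for $\SL_2(p)$, in the work of Bamberg and Mattheus~\cite{BM}.

\begin{table}[ht]
\small
\setlength{\arraycolsep}{3.5pt}
\renewcommand{\arraystretch}{1.15}
\[
\begin{array}{cc|rrrrrr}
x&|C_G(x)|&1&\psi&\omega&\xi&\rho&\\ \hline
\mathrm{1A}&168&1&6&3&3&8&7\\
\mathrm{2A}&8&1&2&-1&-1&0&-1\\
\mathrm{4A}&4&1&0&1&1&0&-1\\
\mathrm{7A}&7&1&-1&\gamma&\bar\gamma&1&0
\end{array}
\]
\[
\begin{array}{cc|rrrrrrrrrrrrrr}
x&|C_G(x)|&1&\psi&\omega&\xi&\rho&&&&&&&&&\\ \hline
\mathrm{1A}&6048&1&27&6&7&32&32&7&7&14&21&21&21&28&28\\
\mathrm{3A}&108&1&0&-3&-2&-4&-4&-2&-2&5&3&3&3&1&1\\
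\mathrm{4C}&16&1&-1&2&-1&0&0&1&1&2&1&-1&-1&0&0\\
\mathrm{7A}&7&1&-1&-1&0&-\gamma&-\bar\gamma&0&0&0&0&0&0&0&0
\end{array}
\]
\caption{Values of the irreducible characters of $\PSL_3(2)$ (above) and $\PSU_3(3)$ (below), where $\gamma=(-1+\sqrt{-7})/2$.}
\label{tab:small}
\end{table}

\begin{proposition}\label{prop:small}
Theorem~\ref{thm:main} holds for $\PSL_3(2)$ and $\PSU_3(3)$.
\end{proposition}
\begin{proof}
Use the certificate $\Theta_{\mathrm{7A}}$ for the first group and $\frac{20}{27}\Theta_{\mathrm{7A}}+\frac{7}{27}\Theta_{\mathrm{4C}}$ for the second. In both cases $\mu_\phi\geq0$ for all $\phi$, with equality only for $\psi$, $\omega$ and $\xi$. By Lemma~\ref{lem:cert}, $G$ has the EKR property, and every maximum intersecting set $S$ has $\pi_\phi(S)=0$ for $\phi\neq1,\psi,\omega,\xi$. Let $N_x$ be the number of conjugates of $x$ in $S$. Column orthogonality gives
\begin{equation}\label{eq:count}
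|C_G(x)|\,N_x=|S|+\psi(S)\psi(x)+\omega(S)\overline{\omega(x)}+\xi(S)\overline{\xi(x)} .
\end{equation}

Put $u=u(S)=\re\omega(S)$. We claim that the integer $2u$ is divisible by $7$. In both groups $\rho=(\psi-1)+\omega=(\psi-1)+\bar\omega$ on the elements of order prime to $7$. Also $\psi-1$ is a Brauer character in characteristic $7$, since $7$ divides $n$. So, modulo a prime ideal over $7$, every composition factor of $\omega$ or $\bar\omega$ is a composition factor of $\rho$. As $\pi_\rho(S)=0$, the element $\sum_{s\in S}s$ acts as zero on all these factors. Taking traces, $2u=\omega(S)+\bar\omega(S)$ lies in the prime ideal, which proves the claim.

By Lemma~\ref{lem:test}(b), it remains to show that $\psi(S)\geq|S|$ when $1\in S$.

Suppose that $G=\PSU_3(3)$ and $1\in S$. Then $S$ has no derangements, so $N_{\mathrm{7A}}=N_{\mathrm{4C}}=0$. Applying~\eqref{eq:count} to the classes 7A, 4C and 3A in turn gives
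\[
\psi(S)=216-u,\qquad \xi(S)=3u,\qquad u=24-12N_{\mathrm{3A}} .
\]
So $u$ is a multiple of $84$ and is at most $24$. Hence $u\leq0$ and $\psi(S)\geq216=|S|$.

Suppose that $G=\PSL_3(2)$, and for the moment do not assume that $1\in S$. Applying~\eqref{eq:count} to the classes 1A, 2A and 4A in turn gives
\[
\psi(S)=28v_S(1)-4-u,\qquad u=14v_S(1)+4-2N_{\mathrm{2A}},\qquad N_{\mathrm{4A}}=6+u/2 .
\]
So $u$ is a multiple of $14$, and $u(S)\leq14v_S(1)$ for every maximum intersecting set $S$. Apply this to the sets $Sx^{-1}$, for the $42$ elements $x$ of class 4A. The sum of this class acts in $\pi_\omega$ as the scalar $42/3=14$, so
\[
14u(S)=\sum_{x\in\mathrm{4A}}u(Sx^{-1})\leq14N_{\mathrm{4A}}=84+7u(S).
\]
Thus $u\leq12$, and hence $u\leq0$. If $1\in S$, this gives $\psi(S)\geq24=|S|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ has a regular normal subgroup, use Proposition~\ref{prop:regular}. Otherwise, by Lemma~\ref{lem:lift}, we may assume that $G$ is one of the groups (i)--(iv). Proposition~\ref{prop:small} covers two of these. The others have strict certificates by Propositions~\ref{prop:alt}, \ref{prop:linear}, \ref{prop:symplectic} and~\ref{prop:rankone}, so Lemma~\ref{lem:cert} applies to them.
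\end{proof}

\begin{remark}\label{rem:tie}
Neither group in this section has a strict certificate. Put $e=1$ for $\PSL_3(2)$ and $e=3$ for $\PSU_3(3)$. Then $\omega+e\xi-\psi$ vanishes on the identity and on all derangements, while for any certificate $\sum_\phi\mu_\phi\phi$ vanishes everywhere else. Taking the inner product gives $\mu_\omega+e\mu_\xi=0$. In particular, the statement in~\cite[Theorem 4.5]{MS}, that no other character affords the same eigenvalue of the derangement graph as $\psi$, needs an exception for $\PSL_3(2)$: there $\psi$, $\omega$ and $\xi$ all afford $-8$. For that group the EKR-module property also follows from the description of its maximum intersecting sets in~\cite{MSp}.
\end{remark}

\section{Further Work}

The classification of the finite simple groups enters our proof only through the list (i)--(iv). Remark~\ref{rem:tie} shows that a proof of the EKR-module property that avoids this list cannot consist only of constructing strict certificates. The remark puts no such obstacle in the way of the EKR property.

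\begin{question}
Can one construct, without the classification, a certificate with all $\mu_\phi\geq0$ for an arbitrary $2$-transitive group?
\end{question}

\end{document}
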